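# Online Policy Learning from Density Ratios Alone

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study policy learning in an episodic Markov decision process with a large state space, when the learner must collect its own data. The learner is given a class of policies and a class of functions containing the ratios between their occupancy measures. It has no model for value functions, rewards or transitions. We show that this suffices under coverability. Let $H$ be the horizon, $C$ the coverability coefficient and $N$ the size of the classes. If ratios between pairs of policies are modelled, $\tilde O(H^3C^2\log N/\varepsilon^3)$ episodes give regret $\varepsilon$. The best previous bound was of order $\varepsilon^{-4}$ and also required a class containing the optimal value function. Up to logarithms, our bound is optimal in all four parameters among algorithms that return a policy from the class. If ratios to mixtures of policies are modelled, the bound improves to $\tilde O(H^2C\log N/\varepsilon^2)$, which is optimal among all algorithms.

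## 1. Introduction

In many sequential decision problems, such as tuning a digital intervention, the analyst can experiment before committing to a policy. The candidate policies are often specified in advance, and there are too many to try one at a time. Data gathered under one candidate must therefore be used to judge the others. When the state space is large, this requires a model for some part of the problem. We ask how little needs to be modelled.

We work with an episodic Markov decision process (MDP) and assume *coverability* (Xie et al., 2023): at each step, the occupancy measures of all candidates are dominated by $C$ times one unknown distribution. Coverability and a small policy class do not by themselves give polynomial sample complexity (Jia et al., 2023; Krishnamurthy, Li and Sekhari, 2025). Xie et al. obtained a positive result by adding a class of value functions closed under the Bellman operator.

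Batch reinforcement learning offers another object to model, the ratio between the occupancy measure of a policy and the distribution of the data (Liu et al., 2018; Uehara, Huang and Jiang, 2020; Zhan et al., 2022). Amortila et al. (2024a) brought such ratios to the online problem. They removed the closure condition by assuming two classes, one containing the ratios and one containing the optimal value function. To our knowledge, theirs are the best guarantees of this kind. They leave two questions unanswered. Is the value function class needed at all? And when only ratios between pairs of policies are modelled, what is the right dependence on the accuracy $\varepsilon$?

Like the doubly robust method of Liao et al. (2022) for batch policy learning, ours rests on an orthogonality property: under the true ratio, the weighted temporal difference of *every* function has mean zero. They evaluate this term at an estimated value function to correct an estimated ratio, and they fit the ratio by a coupled, two-level optimization. Our criterion involves the same term and also has a two-level form. However, we evaluate the term at the sign of the difference between two candidate ratios. One of these signs certifies the entire $L_1$ error of a candidate, so no value function is needed.

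Our first contribution is a confidence interval for the value of any policy, valid under adaptive sampling and without overlap. The second is an exploration algorithm based on these intervals. It competes with the best policy in an arbitrary class, and it extends to rewards that change from episode to episode. The third is a pair of matching lower bounds. The table omits logarithmic factors, and $\mathcal F$ denotes a value function class.

| | Ratios modelled | Value class | Episodes |
|---|---|---|---|
| Amortila et al. (2024a) | pairs | required | $H^4C^2\log(N\lvert\mathcal F\rvert)/\varepsilon^4$ |
| This paper | pairs | none | $H^3C^2\log N/\varepsilon^3$, optimal for in-class output |
| Amortila et al. (2024a) | mixtures | required | $H^2C\log(N\lvert\mathcal F\rvert)/\varepsilon^2$ |
| This paper | mixtures | none | $H^2C\log N/\varepsilon^2$, optimal |

Three other works dispense with value functions. Van der Laan and Kallus (2026) showed that a realizable ratio class suffices to evaluate a given policy from batch data, by iterating Kullback–Leibler projections of the adjoint Bellman recursion. That is the closest precedent for our confidence interval, although it concerns evaluation and not exploration. Huang, Chen and Jiang (2023) explore by estimating occupancy measures, but assume low-rank transitions. The model-free method of Amortila, Foster and Krishnamurthy (2024b) assumes pushforward coverability, a stronger condition placed on the transition kernel itself.

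Section 2 states the problem. Section 3 gives the inequality behind the method, and Section 4 turns it into an estimator and an algorithm. Section 5 contains the upper and lower bounds, and Section 6 discusses limitations. Proofs are in the appendices.

## 2. Problem Setup

The state space $\mathcal S$ and action space $\mathcal A$ are finite, but no upper bound will depend on their sizes. An episode has $H$ steps. At step $h$ the learner sees $S_h$, chooses $A_h$ and receives $R_h\in[0,1]$. Write $X_h=(S_h,A_h)$. Given the past, the law of $(R_h,S_{h+1})$ depends only on $h$ and $X_h$, and $r_h(X_h)$ is the mean reward. These laws and the law of $S_1$ are unknown.

Let $\Pi$ be a finite class of Markov policies $\pi=(\pi_1,\dots,\pi_H)$, and let $\Pi_h=\{\pi_h:\pi\in\Pi\}$. We do not assume that $\Pi$ contains a globally optimal policy. Denote by $d_h^\pi$ the probability mass function of $X_h$ under $\pi$. The average reward and the regret are

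$$
\eta^\pi=\frac1H\sum_{h=1}^H\langle d_h^\pi,r_h\rangle,\qquad \operatorname{Regret}(\hat\pi)=\max_{\pi\in\Pi}\eta^\pi-\eta^{\hat\pi},
$$

where $\langle\nu,f\rangle=\sum_x\nu(x)f(x)$. The learner runs at most $n\ge2$ episodes and then returns a policy $\hat\pi$.

**Assumption 1.** For a known $C\ge1$ and every $h$, $\ \sum_x\max_{\pi\in\Pi}d_h^\pi(x)\le C$.

A function $\rho:\mathcal S\times\mathcal A\to[0,\infty]$ is a *version* of $\nu/\nu'$ if $\rho(x)=\nu(x)/\nu'(x)$ whenever $\nu(x)+\nu'(x)>0$. We use $1/0=\infty$ and $1/\infty=0$. The learner is given finite classes $\mathcal W_1,\dots,\mathcal W_H$ of $[0,\infty]$-valued functions.

**Assumption 2.** One of the following holds.

(2-1) *Pairs.* For all $h$ and $\pi,\pi'\in\Pi$, $\mathcal W_h$ contains a version of $d_h^\pi/d_h^{\pi'}$.

(2-2) *Mixtures.* For all $h$, $1\le k\le n$ and $\pi,\pi^1,\dots,\pi^k\in\Pi$, $\mathcal W_h$ contains a version of $d_h^\pi/(k^{-1}\sum_{j\le k}d_h^{\pi^j})$.

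Throughout, $N\ge3$ is an upper bound on every $|\Pi_h|$ and $|\mathcal W_h|$. The letters $c$ and $c'$ denote positive absolute constants that may change between occurrences.

*Remark 1.* These are the two ratio conditions of Amortila et al. (2024a), with the value at $0/0$ left free. The second implies the first. Ratios may be infinite, and the learner is not told which function belongs to which policies.

## 3. Doubly Robust Correction without a Value Function

### 3.1. Ratio function and orthogonality

Suppose that $t$ episodes have been collected, each under a policy chosen using the earlier ones. Let $\mathbb E_i$ denote expectation given everything that precedes episode $i$, including the choice of its policy. Define the unnormalized data measure

$$
\mu_h(x)=\sum_{i=1}^t\mathbb E_i\,1\{X_h^i=x\}.
$$

We add a step $0$ consisting of a single point $X_0$, from which $S_1$ is drawn. Thus $d_0^\pi=1$ and $\mu_0=t$. For a function $f$ of $(s,a)$, put

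$$
f(s,\pi_h)=\sum_a\pi_h(a|s)f(s,a),\qquad (\mathcal P_h^\pi f)(x)=\mathbb E[f(S_h,\pi_h)\mid X_{h-1}=x].
$$

For finite nonnegative weights $w=(w_0,\dots,w_H)$, define

$$
\Delta_h^\pi(w,f)=\langle w_h\mu_h,f\rangle-\langle w_{h-1}\mu_{h-1},\mathcal P_h^\pi f\rangle .
$$

Since $\langle d_h^\pi,f\rangle=\langle d_{h-1}^\pi,\mathcal P_h^\pi f\rangle$, we have

$$
\Delta_h^\pi(w,f)=\langle w_h\mu_h-d_h^\pi,f\rangle-\langle w_{h-1}\mu_{h-1}-d_{h-1}^\pi,\mathcal P_h^\pi f\rangle. \tag{3.1}
$$

In particular, if $w_h\mu_h=d_h^\pi$ for all $h$, then $\Delta_h^\pi(w,f)=0$ for every $f$. This is the episodic form of the orthogonality property (3.4) of Liao et al. (2022).

To see its usual role, let $Q_h^\pi=r_h/H+\mathcal P_{h+1}^\pi Q_{h+1}^\pi$ with $Q_{H+1}^\pi=0$, and let $w_0=1/t$. Telescoping gives

$$
\frac1H\sum_h\langle w_h\mu_h,r_h\rangle-\eta^\pi=\sum_h\Delta_h^\pi(w,Q_h^\pi).
$$

A doubly robust estimator subtracts an estimate of the right side. The interval of Jiang and Huang (2020) bounds the right side over a class containing $Q^\pi$. We have neither an estimate of $Q^\pi$ nor such a class.

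### 3.2. Comparison functions

For functions $w$ and $\omega$, let $\operatorname{sg}(w,\omega)$ equal $+1$ where $w>\omega$ and $-1$ elsewhere.

**Theorem 3.1.** *For each $j$, let $\omega_j^\pi$ be a version of $d_j^\pi/\mu_j$. For all finite nonnegative weights $w$ and every $h$,*

$$
\|w_h\mu_h-d_h^\pi\|_1\le|tw_0-1|+\sum_{j=1}^h\Delta_j^\pi\big(w,\operatorname{sg}(w_j,\omega_j^\pi)\big).
$$

*Remark 2.* The true ratio appears on the right only inside a test function. If it belongs to a known class, we can maximize over that class. The test function is bounded even where the true ratio is infinite, and errors add across steps without being multiplied. Comparing two candidates in this way goes back to Yatracos (1985) in density estimation; see also Devroye and Lugosi (2001). Here it is combined with the fact that a Markov kernel does not increase $L_1$ distance.

## 4. Estimator for the Ratio Function

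### 4.1. Coupled estimator

Fix $\lambda,\beta>0$ and nonrandom finite classes $\mathcal R_1,\dots,\mathcal R_H$ of candidates for $d_h^\pi/\mu_h$. Call $w$ *admissible* if

$$
w_0=\frac1{\lambda+t},\qquad w_h\in\Big\{\frac1{\lambda+1/\omega}:\omega\in\mathcal R_h\Big\}\quad(1\le h\le H).
$$

Admissible weights lie in $[0,1/\lambda]$. Define

$$
\hat\Delta_h^\pi(w,f)=\sum_{i=1}^t\big\{w_h(X_h^i)f(X_h^i)-w_{h-1}(X_{h-1}^i)f(S_h^i,\pi_h)\big\},\qquad \hat V_h(w)=\lambda\sum_{i=1}^tw_h(X_h^i)^2 .
$$

The lower level problem finds the candidate that objects most strongly to $w$:

$$
\hat\Gamma_h^\pi(w)=\max_{\omega\in\mathcal R_h}\big|\hat\Delta_h^\pi\big(w,\operatorname{sg}(w_h,\omega)\big)\big| . \tag{4.1}
$$

The upper level problem minimizes, over admissible $w$,

$$
\hat B^\pi(w)=\frac\lambda{\lambda+t}+\sum_{h=1}^H\hat\Gamma_h^\pi(w)+6\sum_{h=0}^H\hat V_h(w)+\frac{27H\beta}\lambda. \tag{4.2}
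$$

Let $\hat w^\pi$ be a minimizer and $\hat B^\pi$ the minimum. We estimate the average reward by

$$
\hat\eta^\pi=\frac1H\sum_{h=1}^H\sum_{i=1}^t\hat w_h^\pi(X_h^i)R_h^i . \tag{4.3}
$$

How well the data cover $\pi$ is measured by

$$
u_h^\pi=\sum_{x:\,d_h^\pi(x)>0}\frac{\lambda\, d_h^\pi(x)^2}{\mu_h(x)+\lambda d_h^\pi(x)} .
$$

Up to scaling, this is the $L_1$-coverage of Amortila, Foster and Krishnamurthy (2024b).

**Theorem 4.1.** *Let $\bar N=\max_h|\mathcal R_h|$ and $\beta\ge\log(10HN\bar N^3/\delta)$. With probability at least $1-\delta$, the following holds for every $\pi\in\Pi$ such that each $\mathcal R_h$ contains a version of $d_h^\pi/\mu_h$:*

$$
|\hat\eta^\pi-\eta^\pi|\le\hat B^\pi\le17\sum_{h=0}^Hu_h^\pi+\frac{41H\beta}\lambda .
$$

*Remark 3.* The half-width $\hat B^\pi$ is computed from the data and does not use the rewards. The interval remains valid for a policy that the data do not cover. It is then simply wide.

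### 4.2. Data collection

The algorithm runs $K$ rounds of $b$ episodes. At the start of round $k$, it computes $\hat\eta_k^\pi$ and $\hat B_k^\pi$ from the $t=b(k-1)$ earlier episodes. It then chooses $\pi^k\in\Pi$ and runs it $b$ times. Put $\ell=\log(2nHN/\delta)$.

Under (2-1), for $n\ge C^2\ell$, we take

$$
\mathcal R_h=\Big\{\Big(b\sum_{j<k}1/\rho_j\Big)^{-1}:\rho_1,\dots,\rho_{k-1}\in\mathcal W_h\Big\},
$$

$$
K=\lceil(Cn/\ell)^{1/3}\rceil,\qquad b=\lambda=\lfloor n/K\rfloor,\qquad\beta=4K\ell .
$$

Under (2-2), for $n\ge C\ell$, we take

$$
\mathcal R_h=\{\rho/t:\rho\in\mathcal W_h\},\qquad K=n,\qquad b=1,\qquad\lambda=\sqrt{n\ell/C},\qquad\beta=4\ell .
$$

In the first round, $\mathcal R_h=\{\infty\}$. Clipping the ratios, and assembling mixture ratios from pairwise ones over a limited number of rounds, are ideas of Amortila et al. (2024a).

## 5. Theoretical Results

### 5.1. Regret bound

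Define

$$
\epsilon_n=\begin{cases}H\,(C^2\ell/n)^{1/3}\log(2n)&\text{under (2-1)},\\[2pt] H\,(C\ell/n)^{1/2}\log(2n)&\text{under (2-2)}.\end{cases}
$$

For the small values of $n$ excluded in Section 4.2, we have $\epsilon_n\ge1$, and any output attains the bounds below.

**Theorem 5.1.** *Suppose Assumptions 1 and 2 hold.*

*(i) Let $\pi^k$ maximize $\hat\eta_k^\pi+\hat B_k^\pi$ over $\Pi$. With probability at least $1-\delta$,*

$$
\frac1K\sum_{k=1}^K\operatorname{Regret}(\pi^k)\le c\,\epsilon_n .
$$

*(ii) Let $\pi^k$ instead maximize $\hat B_k^\pi$, and let $\hat k$ minimize $\max_\pi\hat B_k^\pi$. With probability at least $1-\delta$,*

$$
\max_{\pi\in\Pi}|\hat\eta_{\hat k}^\pi-\eta^\pi|\le c\,\epsilon_n .
$$

*Remark 4.* In (i), take $\delta=1/n$ and return one of $\pi^1,\dots,\pi^K$ uniformly at random. The expected regret is then at most $\varepsilon$ after the numbers of episodes listed in Section 1. Theorem 3.1 is what removes the value class. The improvement from $\varepsilon^{-4}$ to $\varepsilon^{-3}$ comes from needing only about $HC/\varepsilon$ rounds. Part (ii) evaluates all policies at the same cost, and its exploration never looks at the rewards.

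Because no value function is modelled, the rewards need not stay fixed. Let $r^1,\dots,r^n$ be arbitrary $[0,1]$-valued reward functions chosen in advance, with $r^k$ revealed in full after episode $k$. Let $\eta_k^\pi$ be the average reward of $\pi$ under $r^k$. Compute $\hat\eta_k^\pi$ from (4.3) with $r_h^k(X_h^i)$ in place of $R_h^i$, and put $U_k(\pi)=\min\{1,\hat\eta_k^\pi+\hat B_k^\pi\}$.

**Theorem 5.2.** *Suppose Assumptions 1 and (2-2) hold, and let $\delta=1/n$. Draw $\pi^k$ from $\Pi$ with probability proportional to $\exp\{(8\log|\Pi|/n)^{1/2}\sum_{j<k}U_j(\pi)\}$. Then*

$$
\max_{\pi\in\Pi}\ \mathbb E\sum_{k=1}^n\big(\eta_k^\pi-\eta_k^{\pi^k}\big)\le cH\sqrt{Cn\ell}\,\log(2n).
$$

### 5.2. Lower bounds

In the next theorem, an algorithm knows $\Pi$, the classes $\mathcal W_h$ and $C$. It may collect data with arbitrary randomized, history-dependent policies, inside or outside $\Pi$.

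**Theorem 5.3.** *There is an absolute constant $c_0>0$ with the following property. Let $C\ge6$, $0<\varepsilon\le c_0$ and $\Lambda=\log(CH\log N/\varepsilon)$. Suppose that $H\ge\Lambda^2/c_0$ and $\log N\ge\Lambda^3/c_0$.*

*(i) Suppose $n\le c_0\Lambda^{-5}H^2C\log N/\varepsilon^2$. Then there are a state space, two actions, and classes with $|\Pi_h|,|\mathcal W_h|\le N$, such that every algorithm has $\mathbb E\operatorname{Regret}(\hat\pi)\ge\varepsilon$ in some MDP satisfying Assumptions 1 and (2-2).*

*(ii) Suppose $n\le c_0\Lambda^{-7}H^3C^2\log N/\varepsilon^3$. Then the same conclusion holds with (2-1) in place of (2-2), for every algorithm whose output lies in $\Pi$.*

*Remark 5.* An algorithm that evaluates every policy in $\Pi$ can return the one with the largest estimate. Hence Theorem 5.1(ii) is optimal up to logarithms under either ratio condition, with no restriction on the algorithm.

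*Remark 6.* The exponent 3 arises as follows. Under Assumption 1, a region entered with probability about $\varepsilon/H$ can offer about $q=CH/\varepsilon$ routes in each of $q$ random contexts. A pairwise ratio compares two occupancy measures only where they overlap. If any two policies overlap in few contexts, a small ratio class can leave about $q^2$ signs undetermined. We show that about $q^2$ visits are then needed, which takes about $q^2H/\varepsilon$ episodes.

## 6. Discussion

*Policies outside the class.* Theorem 5.3(ii) does not cover an algorithm that may return a policy outside $\Pi$. For such algorithms under (2-1), we show only that the optimal exponent lies between 2 and 3.

*Scale of the rewards.* We bound each reward and average over steps. Amortila et al. (2024a) bound only the total reward, which is more general. Our table compares the bounds on the scale used here.

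*Computation and function classes.* Our results concern sample complexity, and the algorithm enumerates its classes. As in Amortila et al. (2024a), the classes are finite and correctly specified. We do not give an efficient implementation of (4.1)–(4.2).

## Appendix A. Error of the Ratio Estimator

**Proof of Theorem 3.1.** Put $e_j=w_j\mu_j-d_j^\pi$ and $f_j=\operatorname{sg}(w_j,\omega_j^\pi)$. We claim that $f_je_j=|e_j|$ everywhere.

- If $\mu_j(x)>0$, then $w_j(x)>\omega_j^\pi(x)$ exactly when $e_j(x)>0$.
- If $\mu_j(x)=0<d_j^\pi(x)$, then $\omega_j^\pi(x)=\infty$, so $f_j(x)=-1$ and $e_j(x)<0$.
- If both vanish, then $e_j(x)=0$.

By (3.1) and $\|\mathcal P_j^\pi f_j\|_\infty\le1$,

$$
\|e_j\|_1=\Delta_j^\pi(w,f_j)+\langle e_{j-1},\mathcal P_j^\pi f_j\rangle\le\Delta_j^\pi(w,f_j)+\|e_{j-1}\|_1 .
$$

Sum over $j\le h$ and use $\|e_0\|_1=|tw_0-1|$. ∎

**Lemma A.1.** *Let $Y_i\in[-1,1]$ be a fixed function of episode $i$. With probability at least $1-e^{-\beta}$,*

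$$
\sum_{i\le t}(Y_i-\mathbb E_iY_i)\le\sum_{i\le t}\mathbb E_iY_i^2+\beta .
$$

**Proof.** For $|y|\le1$ we have $e^y\le1+y+y^2$, so $\mathbb E_ie^{Y_i}\le\exp(\mathbb E_iY_i+\mathbb E_iY_i^2)$. Hence $\exp\{\sum_i(Y_i-\mathbb E_iY_i-\mathbb E_iY_i^2)\}$ has mean at most one. Apply Markov's inequality. ∎

**Proof of Theorem 4.1.** Write $\gamma=\beta/\lambda$ and $V_h(w)=\lambda\langle\mu_h,w_h^2\rangle$.

*Step I: concentration.* For admissible $w$ and $f=\operatorname{sg}(w_h,\omega)$ with $\omega\in\mathcal R_h$, apply Lemma A.1 to

$$
\pm\lambda w_h(X_h)f(X_h),\qquad\pm\lambda w_{h-1}(X_{h-1})f(S_h,\pi_h),\qquad\pm\lambda w_h(X_h)R_h
$$

for $1\le h\le H$. Apply it also to $\lambda^2w_h(X_h)^2$ and $-\lambda^2w_h(X_h)^2/2$ for $0\le h\le H$. Each choice depends only on $(w_{h-1},w_h,\omega,\pi_h)$, so there are at most $10HN\bar N^3$ choices. With probability at least $1-\delta$, all of the following therefore hold:

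$$
|\hat\Delta_h^\pi(w,f)-\Delta_h^\pi(w,f)|\le V_h(w)+V_{h-1}(w)+2\gamma, \tag{A.1}
$$

$$
\Big|\sum_iw_h(X_h^i)R_h^i-\langle w_h\mu_h,r_h\rangle\Big|\le V_h(w)+\gamma, \tag{A.2}
$$

$$
\hat V_h(w)\le2V_h(w)+\gamma,\qquad V_h(w)\le2\hat V_h(w)+4\gamma . \tag{A.3}
$$

We work on this event. Fix $\pi$ as in the theorem, with versions $\omega_h^\pi\in\mathcal R_h$.

*Step II: validity.* Let $w=\hat w^\pi$. Since $\omega_h^\pi$ is among the candidates in (4.1), Theorem 3.1 and (A.1) give

$$
\max_h\|w_h\mu_h-d_h^\pi\|_1\le\frac\lambda{\lambda+t}+\sum_{h=1}^H\hat\Gamma_h^\pi(w)+2\sum_{h=0}^HV_h(w)+2H\gamma .
$$

By (A.2), $|\hat\eta^\pi-\eta^\pi|$ exceeds the left side by at most $\sum_hV_h(w)+\gamma$. Applying (A.3),

$$
|\hat\eta^\pi-\eta^\pi|\le\frac\lambda{\lambda+t}+\sum_{h=1}^H\hat\Gamma_h^\pi(w)+6\sum_{h=0}^H\hat V_h(w)+(14H+13)\gamma\le\hat B^\pi .
$$

*Step III: width.* Let $w^*$ be the admissible sequence with $w_h^*=(\lambda+1/\omega_h^\pi)^{-1}$. Wherever $\mu_h+d_h^\pi>0$,

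$$
w_h^*=\frac{d_h^\pi}{\mu_h+\lambda d_h^\pi},\qquad d_h^\pi-w_h^*\mu_h=\frac{\lambda(d_h^\pi)^2}{\mu_h+\lambda d_h^\pi}.
$$

Thus $\|w_h^*\mu_h-d_h^\pi\|_1=u_h^\pi$ and $V_h(w^*)\le u_h^\pi$. This includes $h=0$, where $u_0^\pi=\lambda/(\lambda+t)$.

By (3.1), $|\Delta_h^\pi(w^*,f)|\le u_h^\pi+u_{h-1}^\pi$ for every $f$ bounded by one. Hence (A.1) and (A.3) give

$$
\hat\Gamma_h^\pi(w^*)\le2(u_h^\pi+u_{h-1}^\pi)+2\gamma,\qquad\hat V_h(w^*)\le2u_h^\pi+\gamma .
$$

Substituting in (4.2) yields $\hat B^\pi\le\hat B^\pi(w^*)\le17\sum_{h=0}^Hu_h^\pi+41H\gamma$. ∎

## Appendix B. Regret Bound

The following lemma uses the potential argument of Xie et al. (2023).

**Lemma B.1.** *Suppose Assumptions 1 and 2 hold, and let $\pi^k\in\Pi$ be chosen by any rule based on the past. With probability at least $1-\delta$, we have $|\hat\eta_k^\pi-\eta^\pi|\le\hat B_k^\pi$ for all $k$ and $\pi$, and*

$$
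\frac1K\sum_{k=1}^K\hat B_k^{\pi^k}\le c\,\epsilon_n .
$$

**Proof.** In round $k$, $\mu_h=b\sum_{j<k}d_h^{\pi^j}$. We first check that $\mathcal R_h$ contains a version of $d_h^\pi/\mu_h$ for every $\pi\in\Pi$. This is immediate under (2-2). Under (2-1), let $\rho_j$ be a version of $d_h^\pi/d_h^{\pi^j}$. Where $d_h^\pi>0$, we have $b\sum_j1/\rho_j=\mu_h/d_h^\pi$. Where $d_h^\pi=0<\mu_h$, some $\rho_j$ vanishes, so $(b\sum_j1/\rho_j)^{-1}=0$, as required.

The classes $\mathcal R_h$ are nonrandom. Their size is at most $N^K$ under (2-1) and at most $N$ under (2-2). Our choices of $\beta$ therefore allow Theorem 4.1 to be applied in each round with failure probability $\delta/K$.

It remains to sum the widths. Fix $h$ and $x$ with $\bar d=\max_\pi d_h^\pi(x)>0$. Put $y_k=d_h^{\pi^k}(x)$ and $Y_k=\sum_{j\le k}y_j$. Since $\lambda\ge b$, whenever $y_k>0$,

$$
\frac{\lambda y_k^2}{bY_{k-1}+\lambda y_k}\le\frac\lambda b\,\frac{y_k^2}{Y_{k-1}+y_k}\le\frac\lambda b\,\frac{\bar d\,y_k}{Y_{k-1}+\bar d}\le\frac{2\lambda\bar d}b\log\frac{Y_k+\bar d}{Y_{k-1}+\bar d}.
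$$

The last step uses $z\le2\log(1+z)$ on $[0,1]$. Let $u_{k,h}$ be the value of $u_h^{\pi^k}$ in round $k$. Summing over $k$ and $x$ and using Assumption 1 gives

$$
\sum_{k=1}^Ku_{k,h}\le\frac{2\lambda C}b\log(1+K).
$$

This also holds for $h=0$, because $C\ge1$. By Theorem 4.1,

$$
\frac1K\sum_k\hat B_k^{\pi^k}\le\frac{68HC\lambda\log(1+K)}{bK}+\frac{41H\beta}\lambda .
$$

Under (2-2), substitution gives the claim. Under (2-1), we have $K\le n$, $K\le2(Cn/\ell)^{1/3}$ and $b\ge n/(2K)$. The right side is then at most

$$
\frac{68HC\log(2n)}K+\frac{328HK^2\ell}n\le c\,\epsilon_n. \qquad∎
$$

**Proof of Theorem 5.1.** Work on the event of Lemma B.1. In (i), for every $\pi\in\Pi$,

$$
\eta^\pi\le\hat\eta_k^\pi+\hat B_k^\pi\le\hat\eta_k^{\pi^k}+\hat B_k^{\pi^k}\le\eta^{\pi^k}+2\hat B_k^{\pi^k}.
$$

Average over $k$. In (ii), $\max_\pi\hat B_{\hat k}^\pi=\min_k\hat B_k^{\pi^k}\le c\epsilon_n$. ∎

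**Proof of Theorem 5.2.** Each $r^k$ is nonrandom, so Theorem 4.1 applies to it in round $k$. Lemma B.1 thus holds with $\eta_k^\pi$ in place of $\eta^\pi$.

Let $p_k$ be the distribution from which $\pi^k$ is drawn. For any sequence of gains in $[0,1]$, exponential weights with the stated step size satisfies

$$
\max_\pi\sum_kU_k(\pi)-\sum_k\sum_{\pi'}p_k(\pi')U_k(\pi')\le\sqrt{(n/2)\log|\Pi|}
$$

(Cesa-Bianchi and Lugosi, 2006, Theorem 2.2). The function $U_k$ is determined by $r^k$ and the first $k-1$ episodes. Hence $\mathbb E\sum_{\pi'}p_k(\pi')U_k(\pi')=\mathbb EU_k(\pi^k)$.

On the event of Lemma B.1, we have $\eta_k^\pi\le U_k(\pi)$ and $U_k(\pi^k)\le\eta_k^{\pi^k}+2\hat B_k^{\pi^k}$. The complement of that event contributes at most $2n\delta=2$. The expected regret is therefore at most $\sqrt{(n/2)\log|\Pi|}+2cn\epsilon_n+2$. Finally, $\log|\Pi|\le H\log N$. ∎

## Appendix C. Lower Bounds

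### C.1. A common frame

Let $c_1$ be a small absolute constant, chosen below so that the classes have size at most $N$. Put

$$
G=\lfloor H/4\rfloor,\qquad M=\lfloor c_1\Lambda^{-3}\log N\rfloor,\qquad p=\frac{32\varepsilon}{GM}.
$$

Let $m$ be the largest integer with $768m^22^m\le CG/\varepsilon$, and let $q=2^m$. If $c_0$ is small enough in terms of $c_1$, then $m$ exceeds any prescribed absolute constant, and

$$
M\ge1,\qquad GMp\le1,\qquad m\le2\Lambda,\qquad3m^2\le H/4,\qquad q\ge\frac{cCH}{\varepsilon\Lambda^2}. \tag{C.1}
$$

The process starts in a waiting state, a device also used by Domingues et al. (2021). After each of the first $G$ steps, it may leave for one of $M$ *modules* attached to that step. The exit probabilities do not depend on actions. They are chosen so that each of the $GM$ modules is entered with unconditional probability $p$.

A module lasts $D\le3m^2$ steps and ends in one of two absorbing states, *win* or *lose*, shared by all modules. The reward is one in *win* at steps $h>H/2$ and zero otherwise. Every module has finished before the first such step.

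Each module has a set of deterministic local policies. A policy in $\Pi$ selects one for each module, independently across modules. It plays action $0$ outside the modules that are active at the current step. Let $v_g(\pi)$ be the probability of winning given entry to module $g$. For any policy, in $\Pi$ or not,

$$
\eta^\pi=\frac{\lceil H/2\rceil}H\,p\sum_gv_g(\pi).
$$

We give the modules independent random parameters. It suffices to show that, for each $g$,

$$
\mathbb E\Big[\max_{\pi\in\Pi}v_g(\pi)-v_g(\hat\pi)\Big]\ge\frac1{16}. \tag{C.2}
$$

The regret averaged over the parameters is then at least $pGM/32=\varepsilon$, and so it is at least $\varepsilon$ for some value of the parameters.

At most $DM$ modules are active at any step. In both constructions, each contributes at most $4qp$ to the sum in Assumption 1. The three other states contribute at most one each. The sum is therefore at most

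$$
3+4DMqp\le3+384m^2q\varepsilon/G\le3+C/2\le C .
$$

### C.2. Proof of Theorem 5.3(i)

Take $D=m$. The state of a module records the actions taken in it so far. The module is won exactly when its $m$ actions spell a word $\theta$, drawn uniformly from $\{0,1\}^m$. The local policies are the $q$ fixed words. At each step the module has at most $q$ state–action pairs, each of mass at most $p$.

*The ratio class.* At step $h$, a policy $\pi\in\Pi$ occupies one pair in each active module, and at most three other pairs. Off this support, we take the ratio in (2-2) to be zero. In the waiting state it is one. On the rest of the support, both $kd_h^\pi/p$ and $\sum_{j\le k}d_h^{\pi^j}/p$ are integers in $[0,nGM]$. All these ratios therefore lie in a class that does not depend on the parameters and has size at most

$$
q^{mM}(nGM+1)^{2(mM+2)}.
$$

Also $|\Pi_h|\le q^{mM}$. Since $\log n\le2\Lambda$, both sizes have logarithm at most $c'M\Lambda^2$. This is at most $\log N$ when $c_1$ is small.

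*The regret.* By (C.1), the assumed bound on $n$ gives $np\le q/4$. Fix $g$. Run the algorithm, with the same randomness, in a second MDP in which module $g$ can never be won. This second run is independent of $\theta$, and the two runs agree until $\theta$ is played in module $g$.

The second run tries at most $np$ words there in expectation, so the runs differ with probability at most $np/q$. Its output plays $\theta$ with probability $1/q$. Hence $\mathbb Ev_g(\hat\pi)\le(np+1)/q\le1/2$. The best local policy wins with probability one, which proves (C.2). ∎

### C.3. Proof of Theorem 5.3(ii)

Put $L=3m$, $D=Lm$ and $J=q^3=2^L$. We need $J$ local policies that rarely meet, in the spirit of the designs of Nisan and Wigderson (1994).

**Lemma C.1.** *For large $m$ there are words $a_i(y)\in\{0,1\}^D$, for $i\in[J]$ and $y\in[q]$, with the following properties. Write $a_i(y)$ as $L$ consecutive blocks $z_{i,1}(y),\dots,z_{i,L}(y)$ of $m$ bits.*

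*(a) For any $i\ne i'$ and any window of $m$ consecutive positions, $a_i(y)$ and $a_{i'}(y)$ agree on that window for fewer than $8m$ values of $y$.*

*(b) For any $y$ and any sets $Z_1,\dots,Z_L\subset\{0,1\}^m$ of size at most $q/2$, fewer than $2qL$ indices $i$ satisfy $z_{i,l}(y)\in Z_l$ for all $l$.*

**Proof.** Draw all bits independently and uniformly. A binomial variable with mean at most one is at least $u$ with probability at most $1/u!\le2^{1-u}$.

The count in (a) is binomial with parameters $(q,1/q)$. So (a) fails with probability at most $J^2D\,2^{1-8m}=6m^24^{-m}$. The count in (b) is binomial with mean at most $J2^{-L}=1$. So (b) fails with probability at most $q\,2^{qL}\,2^{1-2qL}$. For large $m$, the sum of these probabilities is less than one. ∎

*The module.* Its state is a triple $(y,z,\sigma)$. The context $y$ is drawn uniformly from $[q]$ on entry and stays fixed. The string $z$ holds the last $m$ actions in the module, or all of them if fewer have been taken. On entry, the sign $\sigma$ is $+1$ with probability $3/4$ and $-1$ otherwise, independently of $y$.

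When block $l$ is completed with content $z$, the sign is multiplied by an unknown $\theta(y,l,z)\in\{\pm1\}$. The module is won if $\sigma=+1$ after block $L$. Local policy $i$ plays the word $a_i(y)$, whatever the values of $z$ and $\sigma$. It wins with probability

$$
v(i)=\frac12+\frac1{4q}\sum_{y=1}^q\chi_i(y),\qquad\chi_i(y)=\prod_{l=1}^L\theta\big(y,l,z_{i,l}(y)\big).
$$

At each step the module has at most $4q^2$ state–action pairs, each of mass at most $p/q$. It thus contributes at most $4qp$ to Assumption 1.

*The ratio class.* Fix a step and an active module. In each context, local policy $i$ occupies one string $z$ and plays one action. It splits mass $p/q$ between the two signs in proportions $3/4$ and $1/4$. Its support does not depend on $\theta$; only the identity of the heavier sign does.

Consider the ratio of local policies $i$ and $i'$. Outside the intersection of their supports, it is determined by $(i,i')$. On the intersection it equals one if $i=i'$ or if no block has been completed. Otherwise, by Lemma C.1(a), the intersection involves fewer than $8m$ contexts. In each of them, the ratio at the two signs is $(1,1)$, $(3,1/3)$ or $(1/3,3)$. So each active module allows at most $J^23^{8m}$ ratios.

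The masses of *win* and *lose* are integer multiples of $p/(4q)$ and are at most $pGM$. Hence all pairwise ratios lie in a class that does not depend on the parameters and has size at most

$$
(J^23^{8m})^{DM}(4qGM+1)^4.
$$

Also $|\Pi_h|\le J^{DM}$. Both sizes have logarithm at most $c'M\Lambda^3$, which is at most $\log N$ when $c_1$ is small.

*The prior.* In each module, draw $I$ uniformly from $[J]$. Then draw $\theta$ uniformly subject to $\chi_I(y)=1$ for all $y$. Thus $v(I)=3/4$, the largest possible value.

Fix $I$ and $i\ne I$. By Lemma C.1(a), $a_i(y)\ne a_I(y)$ outside a set of fewer than $8m\le q/4$ contexts. Whenever the two words differ, $\chi_i(y)$ contains an unconstrained sign and is uniform. These variables are independent across contexts. Hoeffding's inequality and a union bound give

$$
\Pr\Big(\max_{i\ne I}v(i)>\frac58\Big)\le Je^{-q/32}. \tag{C.3}
$$

*The algorithm rarely finds $I$.* By (C.1), the assumed bound on $n$ gives $np\le q^2/8$. Fix a module. Let $\tau$ be the full transcript, including the output, and let $\hat\imath$ be the local policy that the output selects in this module.

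Let $Z_l(y)$ be the set of contents of block $l$ that were played in context $y$. Say that $\tau$ *exposes* $i$ if, for some $y$, we have $z_{i,l}(y)\in Z_l(y)$ for all $l$.

Let $\Pr_0$ be the law under which this module's signs are independent, uniform and independent of $I$, with all other modules unchanged. The probability of a given transcript depends on $\theta$ only through the signs $\theta(y,l,z)$ with $z\in Z_l(y)$. If $\tau$ does not expose $i$, these signs omit at least one factor of $\chi_i(y)$ in every context. They are then independent and uniform under the prior given $I=i$. Consequently,

$$
\Pr(I=i,\tau)=\Pr\nolimits_0(I=i,\tau)\qquad\text{whenever }\tau\text{ does not expose }i. \tag{C.4}
$$

Whatever the algorithm does, the number of visits to a given context is binomial with mean $np/q\le q/8$. By the Chernoff bound, some context is visited more than $q/2$ times with probability at most $q(e/4)^{q/2}$. Outside that event, Lemma C.1(b) shows that $\tau$ exposes at most $2q^2L=6mq^2$ indices.

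Under $\Pr_0$, $I$ is uniform and independent of $\tau$. Therefore (C.4) gives

$$
\Pr(\hat\imath\ne I)\ge\Pr\nolimits_0(\hat\imath\ne I,\ \tau\text{ does not expose }I)\ge1-\frac1J-\frac{6m}q-q(e/4)^{q/2}.
$$

Combining this with (C.3), for large $m$ we have $v(\hat\imath)\le5/8$ with probability at least $1/2$. Since $v(\hat\imath)\le v(I)=3/4$ always, (C.2) follows. ∎
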